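\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathbb D}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\Mp}{\mathfrak M_p}
\newcommand{\Hp}{\mathfrak H_p}
\newcommand{\B}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Hankel--Schur Multipliers and Discrete Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov and Peller proved that for $0<p<1$ the Toeplitz--Schur multipliers of $\bS_p$ come from discrete measures on the circle. We extend this theorem to Hankel matrices. For $p\le1/2$ every Hankel--Schur multiplier of $\bS_p$ is the moment matrix of a discrete measure on the closed disk with masses in $\ell^{p/(1-p)}$. For all $p<1$ its symbol has rational approximations with errors in $\ell^{p/(1-p)}$. The exponent and the range are sharp: all symbols are Cauchy integrals of measures if and only if $p\le1/2$. We also find all Besov classes that consist of symbols of multipliers. This answers two questions of Aleksandrov and Peller. Finally, we show that the multiplier spaces of all finite matrices embed uniformly in the space of Hankel--Schur multipliers. Hence this space has no description of Besov or Carleson type.
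\end{abstract}

\maketitle

\section{\bf Introduction}

Let $A\star B$ denote the entrywise product of matrices $A$ and $B$. A matrix $A$ is a {\it Schur multiplier} of the Schatten--von Neumann class $\bS_p$ if
$$
\|A\|_{\Mp}=\sup\{\|A\star B\|_{\bS_p}:\ \|B\|_{\bS_p}\le1\}<\infty .
$$
Everywhere below $0<p<1$ and
$$
p_\#=\frac p{1-p},\qquad p_\flat=\frac{2p}{2-p}.
$$
A function $\psi$ analytic in the unit disk $\dd$ determines the Hankel matrix $\Gamma_\psi=\{\hat\psi(j+k)\}_{j,k\ge0}$. Our subject is the space
$$
\Hp=\{\psi:\ \Gamma_\psi\in\Mp\}.
$$

Let us recall what is known. Aleksandrov and Peller [AP1, Theorem 5.1] proved that a Toeplitz matrix $\{t_{j-k}\}$ belongs to $\Mp$ if and only if
\begin{equation}\label{toep}
t_j=\sum_\nu c_\nu\lambda_\nu^j,\qquad|\lambda_\nu|=1,\qquad\{c_\nu\}\in\ell^p .
\end{equation}
For Hankel matrices they obtained several necessary conditions and several sufficient conditions in terms of Besov classes, and they left two questions open.

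1. Is every $\psi\in\Hp$ the Cauchy integral of a measure on the unit circle $\T$ when $p\le2/3$? They showed that this fails for $p>2/3$ (see [AP1, \S6]).

2. Does $\Hp$ contain the analytic Besov class $\big(B^{1/p_\#}_{p\,p_\#}\big)_+$ (see [AP1, \S4])?

Their later papers treat complete boundedness and tensor product conditions for general matrices [AP2] and the triangular projection [AP3]. To our knowledge both questions have remained open.

The main result is proved in \S4. It says that for $p\le1/2$ every $\psi\in\Hp$ satisfies
\begin{equation}\label{mom}
\hat\psi(j)=\sum_\nu c_\nu\lambda_\nu^j,\qquad|\lambda_\nu|\le1,\qquad\{c_\nu\}\in\ell^{p_\#},
\end{equation}
and that for every $p<1$ the errors of best rational approximation of $\psi$ form a sequence in $\ell^{p_\#}$. In \S5 we show that $p_\#$ cannot be lowered and that the answer to the first question is positive exactly for $p\le1/2$. We also recover \eqref{toep} there. In \S6 we determine all Besov classes contained in $\Hp$. The answer to the second question is negative, but it becomes positive when the integrability index $p$ is replaced with any larger number.

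One would like to go further and describe $\Hp$ by a function space norm. In \S7 we prove that this is impossible in a precise sense. The multiplier spaces of {\it arbitrary} finite matrices embed uniformly in $\Hp$, and so $\Hp$ embeds in no $q$-convex lattice of functions. Known facts are gathered in \S2, and \S3 contains two lemmas on general multipliers.

\section{\bf Preliminaries}

We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ that depends only on the exponents and on fixed auxiliary functions. Singular values are numbered as $s_1\ge s_2\ge\cdots$. Functions on $\T$ are often regarded as functions of $t\in\mathbb R/2\pi\mathbb Z$, and then $|t-\xi|$ is the arc distance.

{\bf Multiplier norms.} The $p$th powers of $\|\cdot\|_{\bS_p}$ and $\|\cdot\|_{\Mp}$ are subadditive. Therefore
\begin{equation}\label{rk1}
\|A\|_{\Mp}=\sup\|D_xAD_y\|_{\bS_p},
\end{equation}
where $D_x$, $D_y$ are the diagonal matrices of finitely supported nonnegative unit vectors in $\ell^2$. We take \eqref{rk1} as the definition for matrices with arbitrary index sets. Equivalently, we regard $A$ as an integral operator between the $L^2$ spaces of two finitely supported probability measures and take the supremum over the measures. We need the relations
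\begin{equation}\label{block}
\Big\|\bigoplus_nA_n\Big\|_{\Mp}^{p_\#}=\sum_n\|A_n\|_{\Mp}^{p_\#},
\end{equation}
\begin{equation}\label{tri}
\big\|\{\mathbf 1_{m<n}\}_{1\le m,n\le N}\big\|_{\Mp}\lesssim N^{1/p_\#},
\end{equation}
see [AP1, Theorem 3.2] and [AP3].

{\bf Besov classes.} Fix an even $C^\infty$ function $\omega$ that equals $1$ on $[-1,1]$ and vanishes off $(-2,2)$. Let $S_n$, $n\ge0$, multiply the $j$th Fourier coefficient by $\omega(j/2^n)$. Put $S_n=0$ for $n<0$ and $\Delta_n=S_n-S_{n-1}$. The class $B^s_{a\,q}$ is defined by the condition $\{2^{ns}\|\Delta_nf\|_a\}_{n\ge0}\in\ell^q$, and $(B^s_{a\,q})_+$ is its analytic part. Put $\B=B^1_{1\,1}$. The following inequalities are standard (see [Pee]):
\begin{equation}\label{alg}
\sum_j|\hat f(j)|+\|f'\|_1\lesssim\|f\|_\B,\qquad\|fg\|_\B\lesssim\|f\|_\B\|g\|_\B,
\end{equation}
\begin{equation}\label{int}
\|f\|_\B\lesssim L\|f\|_1+L^{-1}\|f''\|_1,\qquad L\ge1 .
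\end{equation}
If $w$ is a $C^\infty$ function supported in $[1/2,4]$, $L\ge1$, and $W(t)=L^{-1}\sum_jw(j/L)e^{ijt}$, then summation by parts gives
\begin{equation}\label{ker}
|W^{(l)}(t)|\le C(l,N)\,\|w\|_{C^N}\,L^l(1+L|t|)^{-N},\qquad l,N\ge0 .
\end{equation}

For $\psi$ analytic in $\dd$ and $f\in C^\infty(\T)$ we put
$$
\|\psi\|_*=\sup_{z\in\dd}(1-|z|)|\psi(z)|,\qquad\la\psi,f\ra=\sum_{j\ge0}\hat\psi(j)\hat f(j).
$$
The first quantity is an equivalent norm on $(B^{-1}_{\infty\,\infty})_+$. In particular,
\begin{equation}\label{dual}
\|S_n\psi\|_\infty\lesssim2^n\|\psi\|_*,\qquad|\la\psi,f\ra|\lesssim\|\psi\|_*\|f\|_\B .
\end{equation}
Note that $\|\psi\|_*\le\sup_j|\hat\psi(j)|\le\|\Gamma_\psi\|_{\Mp}$.

{\bf Hankel--Schur multipliers.} By [AP1, Corollary 4.15 and Theorem 4.7],
\begin{equation}\label{old}
\big(B^{1/p_\#}_{p\,p_\flat}\big)_+\subset\Hp\subset\big(B^{1/p_\#}_{p\,\infty}\big)_+ .
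\end{equation}
By [AP1, Theorem 4.20],
\begin{equation}\label{lac}
\sum_nb_nz^{2^n}\in\Hp\quad\Longleftrightarrow\quad\{2^{n/p_\#}b_n\}\in\ell^{p_\#}.
\end{equation}

\section{\bf Two Lemmas on General Schur Multipliers}

\begin{lem}\label{gen}
{\rm(i)} If every row of $X$ and of $Y$ has $\ell^1$ norm at most $1$, then $\|XAY^{\rm t}\|_{\Mp}\le\|A\|_{\Mp}$.

{\rm(ii)} If $A=\{a_{jk}\}$ has rank at most $n$, then $\|A\|_{\Mp}\le n^{1/p_\flat}\sup|a_{jk}|$.
\end{lem}

\begin{proof}
Given a unit vector $x$, put $x'_j=(\sum_ix_i^2|X_{ij}|)^{1/2}$. Then $\|x'\|\le1$ and $D_xX=UD_{x'}$, where $U_{ij}=x_iX_{ij}/x'_j$ and $0/0=0$. By the Cauchy--Schwarz inequality,
$$
\|Uu\|^2\le\sum_ix_i^2\sum_{j:\,x_j'\ne0}|X_{ij}|\,|u_j/x'_j|^2\le\|u\|^2 .
$$
The same applies to $Y$, and (i) follows from \eqref{rk1}. In (ii) the matrix $D_xAD_y$ has rank at most $n$ and Hilbert--Schmidt norm at most $\sup|a_{jk}|$.
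\end{proof}

In particular, the norm does not increase if we repeat rows or columns or multiply them by numbers of modulus at most $1$.

\begin{lem}\label{sp}
There is a linear map $V\mapsto A_V$ from $d\times d$ matrices to $d^2\times d^2$ matrices such that $\|A_V\|_{\Mp}=d^{1/p_\#}\|V\|_{\bS_p}$.
\end{lem}

\begin{proof}
Let $W_1,\dots,W_{d^2}$ be unitary matrices that are pairwise orthogonal in $\bS_2$, for instance the Weyl matrices. Put $A_V=\{\operatorname{trace}W_a^*VW_b\}$. Then $d^{-1}A_V$ is the matrix of left multiplication by $V$ in an orthonormal basis, so $\|A_V\|_{\bS_p}=d^{1+1/p}\|V\|_{\bS_p}$. Constant vectors $x$, $y$ in \eqref{rk1} give the lower estimate.

It suffices to prove the upper estimate for $V$ of rank one and norm one. The entries of $A_V$ are then the inner products of two families of unit vectors in $\mathbb C^d$. Hence $D_xA_VD_y$ has rank at most $d$ and trace norm at most $1$.
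\end{proof}

\section{\bf Rational Approximation and Discrete Measures}

Denote by $\cR_n$ the set of sums of at most $n$ fractions $c/(1-\lambda z)$ with $|\lambda|\le1$. We call the numbers $c$ the {\it masses} of such a sum. Put
$$
E_n(\psi)=\inf\{\|\psi-\rho\|_*:\ \rho\in\cR_n\},\qquad n\ge0 .
$$
Here is the main result of the paper.

\begin{thm}\label{main}
Let $0<p<1$ and $\psi\in\Hp$. Then
$$
\|\{E_n(\psi)\}_{n\ge0}\|_{\ell^{p_\#}}\lesssim\|\Gamma_\psi\|_{\Mp}.
$$
If $p\le1/2$, then $\psi$ has a representation \eqref{mom} with $\|\{c_\nu\}\|_{\ell^{p_\#}}\lesssim\|\Gamma_\psi\|_{\Mp}$.
\end{thm}

For Hankel operators of class $\bS_p$, results of this kind rest on the Adamyan--Arov--Krein theorem (see [Pel]). We replace that theorem with a construction that reduces the error by a factor $M^N$ while it multiplies the degree only by $M^{10}$. Since $N$ is arbitrary, the construction can be iterated.

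In this section $r=p_\#$. A {\it test function} is a function in $C^\infty(\T)$ whose Fourier coefficients with negative indices vanish. We identify it with its analytic extension, so that $\la(1-\lambda z)^{-1},f\ra=f(\lambda)$. Put
$$
a_m(\psi)=\sup s_m\big(\{\la\psi,f_ig_j\ra\}_{1\le i,j\le8m}\big),
$$
where $f_i$ and $g_j$ range over the test functions in the unit ball of $\B$. We need four lemmas.

\begin{lem}\label{am}
$\sum_{l\ge0}2^la_{2^l}(\psi)^r\lesssim\|\Gamma_\psi\|_{\Mp}^r$.
\end{lem}

\begin{proof}
For finitely many $l$ take matrices $T_l$ as in the definition of $a_{2^l}$, and put $b_l=s_{2^l}(T_l)$. They are the diagonal blocks of a matrix $T=X\Gamma_\psi Y^{\rm t}$, where the rows of $X$ and $Y$ are the coefficient sequences of all the test functions involved. By \eqref{alg} and Lemma \ref{gen}, $\|T\|_{\Mp}\lesssim\|\Gamma_\psi\|_{\Mp}$.

Let $\tau_l\ge0$, $\sum\tau_l=1$, and let $x_i^2=2^{-l-3}\tau_l$ on the $l$th block. Then $s_{2^l}(D_xTD_x)\ge2^{-l-3}\tau_lb_l$, whence
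$$
\sum_l(2^lb_l^r)^{1-p}\tau_l^p=\sum_l2^l(2^{-l}\tau_lb_l)^p\lesssim\|\Gamma_\psi\|_{\Mp}^p .
$$
It remains to take $\tau_l$ proportional to $2^lb_l^r$.
\end{proof}

The next lemma combines the usual paraproduct splitting with an adaptive partition in the spirit of Birman and Solomyak.

\begin{lem}\label{para}
Let $\|\f\|_*\le1$ and let $f_i,g_i\in C^\infty(\T)$, $1\le i\le8m$, satisfy $\|f_i\|_\B\le\alpha$ and $\|g_i\|_\B\le\beta$. Then $s_{m+1}(\{\la\f,f_ig_j\ra\})\lesssim\alpha\beta$.
\end{lem}

\begin{proof}
For $m<4$ it suffices to estimate the entries. Let $m\ge4$ and $l=[m/4]$. Put $\f_n(t)=(S_{n+2}\f)(-t)$. Since $fg=\sum_n(S_nf\,\Delta_ng+\Delta_nf\,S_{n-1}g)$, we have
$$
\la\f,f_ig_j\ra=\int f_i\sigma_j+\int g_j\tau_i,
$$
where we integrate against normalized Lebesgue measure and
$$
\sigma_j=\sum_nS_n(\f_n\Delta_ng_j),\qquad\tau_i=\sum_nS_{n-1}(\f_n\Delta_nf_i).
$$
By \eqref{dual}, $\|\sigma_j\|_1\lesssim\beta$ and $\|\tau_i\|_1\lesssim\alpha$.

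Split $\T$ into $l$ arcs on which $\sum_j|\sigma_j|$ has equal integrals. On each arc replace $f_i$ with its value at an endpoint. This turns $\{\int f_i\sigma_j\}$ into a matrix of rank at most $l$. The trace norm of the error is at most the sum of the moduli of its entries, which is
$$
\lesssim\frac{m\beta}l\sum_i\|f_i'\|_1\lesssim m\alpha\beta .
$$
Hence $s_{2l}(\{\int f_i\sigma_j\})\lesssim\alpha\beta$. The matrix $\{\int g_j\tau_i\}$ is treated in the same way.
\end{proof}

We now fix an integer $N\ge3$. Let $M\ge8$ be a power of $2$ and put
$$
\eta=M^{-N}.
$$
{\it In the next two lemmas the constants may depend on $N$ but not on $M$.}

A {\it ring} is a set $R(\xi;a,b)=\{t:\ a\le|t-\xi|\le b\}$ with $0\le a<b\le1$. A test function $f$ is {\it concentrated} on a ring $R$ if $\|f\|_\B\le1$ and $\|f-f^0\|_\B\le\eta$ for some $f^0\in C^\infty(\T)$ that vanishes off $R$.

For $0<a\le1$ put $\chi_{\xi,a}(t)=\omega(2|t-\xi|/a)$; then $\|\chi_{\xi,a}\|_\B\lesssim1$. We call $f$ an {\it $(L,\xi)$-bump} if
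$$
|f^{(l)}(t)|\lesssim L^l(1+L|t-\xi|)^{-N-1},\qquad l=0,1,2 .
$$
By \eqref{int}, such an $f$ satisfies $\|f\|_\B\lesssim1$ for $L\ge1$, and
\begin{equation}\label{out}
\|f(1-\chi_{\xi,M/L})\|_\B\lesssim\eta\qquad\text{for }L\ge M .
\end{equation}
An example is the test function
$$
G_{L,\xi}=1-(1-h^{N+1})^{N+2},\qquad h(t)=\frac1{1+L(1-e^{i(t-\xi)})}.
$$
We have $G_{L,\xi}(\xi)=1$, and $|(1-G_{L,\xi})^{(l)}(t)|\lesssim\eta(LM)^l$ for $l\le2$ and $|t-\xi|\le1/(LM)$. For $L\ge M$ put
$$
G^0_{L,\xi}=G_{L,\xi}\,\chi_{\xi,M/L}+(1-G_{L,\xi})\chi_{\xi,1/(LM)}.
$$
This function equals $1$ for $|t-\xi|\le1/(2LM)$ and $0$ for $|t-\xi|\ge M/L$. By \eqref{int} and \eqref{out}, $\|G_{L,\xi}-G^0_{L,\xi}\|_\B\lesssim\eta$.

\begin{lem}\label{pierce}
Suppose that $a_m(\psi)\le\eta$, $\rho\in\cR_m$, and $\f=\psi-\rho$ satisfies $\|\f\|_*\le1$. Then there is a nonempty set $\Xi\subset\T$ of at most $32m$ points with the following property. If $f$ is concentrated on $R(\xi;a,b)$, $2M^2b\le1$, and the ring $R(\xi;a/(2M^2),2M^2b)$ misses $\Xi$, then $|\la\f,f\ra|\lesssim\eta$.
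\end{lem}

\begin{proof}
Call a ring {\it bad} if $|\la\f,fg\ra|>C_0\eta$ for some $f$ and $g$ concentrated on it, where $C_0$ is a large constant.

Suppose that there are $8m$ disjoint bad rings, with functions $f_i$, $g_i$. The matrix $\{\la\rho,f_ig_j\ra\}$ has rank at most $m$, so $T=\{\la\f,f_ig_j\ra\}$ satisfies $s_{2m}(T)\le\eta$. The matrix
$$
D=\{\la\f,f^0_ig^0_j\ra\}=T-\{\la\f,(f_i-f_i^0)g_j\ra\}-\{\la\f,f_i^0(g_j-g_j^0)\ra\}
$$
is diagonal, and its diagonal entries have modulus at least $(C_0-C)\eta$. On the other hand, $s_{4m}(D)\le C\eta$ by Lemma \ref{para}. Since $C$ does not depend on $C_0$, this is impossible for large $C_0$.

Consider a finite family of bad rings. Select a ring with the least $b-a$, mark its endpoints $\xi\pm a$, $\xi\pm b$, discard all rings that contain a marked point, and repeat. If a closed arc meets another closed arc that is not longer, then it contains an endpoint of the latter. Hence the selected rings are disjoint, and fewer than $32m$ points are marked. By the compactness of $\T^{32m}$, some set $\Xi$ of at most $32m$ points meets all bad rings.

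Now let $f$ be as in the statement. Put $g=G_{L,\xi}-G_{L',\xi}$ with $L=1/(2Mb)$ and $L'=M/a$; the second term is omitted if $a=0$. The function $g^0=G^0_{L,\xi}-G^0_{L',\xi}$ equals $1$ on $R(\xi;a,b)$ and vanishes off the larger ring. That ring is not bad, so $|\la\f,fg\ra|\lesssim\eta$. Since $f^0g^0=f^0$, we also have $\|fg-f\|_\B\lesssim\eta$.
\end{proof}

\begin{lem}\label{step}
Under the hypotheses of Lemma \ref{pierce} there is $\rho'\in\cR_n$ with $n\lesssim M^{10}m$ and with masses $O(1)$ such that $\|\f-\rho'\|_*\lesssim\eta$.
\end{lem}

\begin{proof}
We use an expansion of Coifman--Rochberg type [CR]. Its coefficients are small away from $\Xi$. Near an isolated cluster of points of $\Xi$ they need not be small, but their contribution telescopes. Unless stated otherwise, $L$ runs over $1,2,4,\dots$

{\it Step 1. The building blocks.} Put
$$
\theta(x)=(1-e^{-x})^2-(1-e^{-x/2})^2,\qquad u_{L,\xi}(z)=\sum_{j\ge0}\theta(j/L)e^{ij\xi}z^j .
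$$
Then $\theta>0$ on $(0,\infty)$. The sum of $u_{L,\xi}$ over any finite or infinite run of consecutive $L$ telescopes to a function in $\cR_4$ with bounded masses.

Extend $\theta$ by zero to $x<0$. Then $\theta\in C^1$ and $\theta''$ has bounded variation, so the third differences of $\{\theta(j/L)\}$ have $\ell^1$ norm $O(L^{-2})$. Hence $|u_{L,\xi}(z)|\lesssim L(1+L|1-e^{i\xi}z|)^{-3}$. It follows that
\begin{equation}\label{syn}
\Big\|\sum_{L,\xi}\gamma_{L,\xi}u_{L,\xi}\Big\|_*\lesssim\gamma,\qquad\gamma=\sup_L\sup_{|J|=1/L}\sum_{\xi\in J}|\gamma_{L,\xi}|,
\end{equation}
where $J$ ranges over arcs. Indeed, the terms with a given $L$ contribute $O(\gamma L(1+L(1-|z|))^{-2})$ at the point $z$.

Let $v(x)=\omega(x)-\omega(2x)$, so that $\sum_Lv(j/L)=1$ for $j\ge1$. By \eqref{ker},
$$
k_{L,\zeta}(t)=\frac1L\sum_{j\ge1}\frac{v(j/L)}{\theta(j/L)}e^{ij(t-\zeta)}
$$
is an $(L,\zeta)$-bump. For all real $L>0$ and $L_0\ge1$, \eqref{ker} also gives
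\begin{equation}\label{orth}
|\la u_{L,\xi},k_{L_0,\zeta}\ra|\lesssim\min\{(L_0/L)^2,(L/L_0)^N\}\,(1+L_0|\xi-\zeta|)^{-N-1}.
\end{equation}

{\it Step 2. The geometry of $\Xi$.} Order $\Xi$ so that each point is as far as possible from its predecessors. Let $d_\xi$ be the distance from $\xi$ to its predecessors, with $d_\xi=\infty$ for the first point. For $d>0$ the set $\{\xi:d_\xi>d\}$ is $d$-separated, and every point of $\Xi$ is within $d$ of it. We need the following observation.

\smallskip
$(*)$ {\it If $\xi,\xi'\in\Xi$ and $|\xi-\xi'|=d>0$, then some $\xi''\in\Xi$ satisfies $|\xi''-\xi|\le2d$ and $d/3<d_{\xi''}\le2d$.}
\smallskip

\noindent To see this, approximate $\xi$ and $\xi'$ within $d/3$ by points of $\{\tau:d_\tau>d/3\}$. These two points are distinct, and the later one will do.

Call a pair $(L,\zeta)$, $\zeta\in\T$, {\it exceptional} if either $L\le M^8$ or some $\xi\in\Xi$ satisfies
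$$
L|\zeta-\xi|\le M^8\quad\text{and}\quad\eta^4\le Ld_\xi\le M^8 .
$$
Each $\xi$ occurs here for $O(\log M)$ values of $L$. Thus, if for each $L$ we restrict $\zeta$ to a $1/(ML)$-separated set, there are $O(M^{10}m)$ exceptional pairs.

Put $\Xi_L=\{\xi:d_\xi>1/L\}$. Call a pair $(L,\xi)$ with $\xi\in\Xi_L$ {\it isolated} if $L\ge M^6$ and $R(\xi;\eta^2/L,M^6/L)$ misses $\Xi$. By $(*)$, all other pairs with $\xi\in\Xi_L$ are exceptional. For each $\xi$, split the set of those $L$ for which $(L,\xi)$ is isolated into maximal runs of consecutive values. Altogether there are $O(M^{10}m)$ runs. On a run with least element $L_*$ put $c(L,\xi)=\la\f,G_{L_*,\xi}\ra=O(1)$. Let
$$
\rho_1=\sum_{(L,\xi)\ {\rm isolated}}c(L,\xi)u_{L,\xi},\qquad\f_1=\f-\rho_1 .
$$
Then $\rho_1$ is a sum of $O(M^{10}m)$ fractions with bounded masses, and $\|\f_1\|_*\lesssim1$ by \eqref{syn}.

{\it Step 3.} Let $(L_0,\zeta)$ be a nonexceptional pair and $k=k_{L_0,\zeta}$. We claim that
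\begin{equation}\label{small}
|\la\f_1,k\ra|\lesssim\eta .
\end{equation}
An arc of length $1/L_0$ contains $O(1+L/L_0)$ points of $\Xi_L$. So by \eqref{orth} we change $\la\rho_1,k\ra$ only by $O(\eta)$ if we discard any set of terms that violate
\begin{equation}\label{near}
L_0/M\le L\le L_0/\eta,\qquad L_0|\xi-\zeta|<M .
\end{equation}
If no point of $\Xi$ is within $2M^3/L_0$ of $\zeta$, then $\la\rho_1,k\ra=O(\eta)$. In this case $\la\f,k\ra=O(\eta)$ by \eqref{out} and Lemma \ref{pierce} with $a=0$, $b=M/L_0$.

Otherwise there is $\xi\in\Xi$ with $L_0|\xi-\zeta|\le3M^3$ and $L_0d_\xi>\eta^4$. Since the pair is not exceptional, $L_0d_\xi>M^8$. For the same reason, $(*)$ shows that $R(\xi;\eta^3/L_0,M^7/L_0)$ misses $\Xi$. Thus for all $L$ in \eqref{near} the pair $(L,\xi)$ is isolated, and no other point of $\Xi_L$ satisfies \eqref{near}. These $L$ belong to one run; let $L_*$ be its least element.

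For $j\ge1$ the sum of $\theta(j/L)$ over all integer powers $L$ of $2$ equals $1$. Using \eqref{orth} again, we obtain
$$
\la\rho_1,k\ra=\la\f,G_{L_*,\xi}\ra\,k(\xi)+O(\eta).
$$
Hence $\la\f_1,k\ra=\la\f,f\ra+O(\eta)$, where $f=k-k(\xi)G_{L_*,\xi}$.

We have $f(\xi)=0$ and $|f^{(l)}|\lesssim L_0^l$ for $l\le2$, so $\|f\chi_{\xi,\eta/L_0}\|_\B\lesssim\eta$ by \eqref{int}. Together with \eqref{out}, this shows that a fixed multiple of $f$ is concentrated on $R(\xi;\eta/(2L_0),4M^3/L_*)$. The larger ring of Lemma \ref{pierce} is contained in
$$
R(\xi;\eta^2/L_0,M^6/L_*)=\bigcup_{L_*\le L\le L_0}R(\xi;\eta^2/L,M^6/L),
$$
which misses $\Xi$. This proves \eqref{small}.

{\it Step 4.} Let $\mathcal G_L$ be the subgroup of $\T$ of order $ML$. Summation over this subgroup gives
$$
\frac1M\sum_{\zeta\in\mathcal G_L}\la\f_1,k_{L,\zeta}\ra u_{L,\zeta}(z)=\sum_{l\ge0}z^{lML}\sum_{j\ge1}\hat\f_1(j)w_l(j/L)z^j,
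$$
where $w_l(x)=v(x)\theta(x+lM)/\theta(x)$. When we sum over $L$, the terms with $l=0$ add up to $\f_1-\f_1(0)$. For $l\ge1$ the inner sum is $O(Le^{-lM/2})$ in $\dd$, by \eqref{ker}, \eqref{dual} and the maximum principle. Since $\sum_LL|z|^L\lesssim(1-|z|)^{-1}$, we get
$$
\Big\|\f_1-\f_1(0)-\frac1M\sum_L\sum_{\zeta\in\mathcal G_L}\la\f_1,k_{L,\zeta}\ra u_{L,\zeta}\Big\|_*\lesssim e^{-M/2}\lesssim\eta .
$$
By \eqref{small} and \eqref{syn}, the nonexceptional pairs contribute $O(\eta)$ to the double sum. Let $\rho_2$ be the contribution of the $O(M^{10}m)$ exceptional pairs. Then $\rho'=\rho_1+\rho_2+\f_1(0)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\|\Gamma_\psi\|_{\Mp}=1$. Write the conclusions of Lemma \ref{step} as $n\le Km$ and $\|\f-\rho'\|_*\le\delta$, where $K=CM^{10}$ is an integer and $\delta=CM^{-N}$. Fix $N>10/r$ and then $M$ so large that $(2K+1)\delta^r\le1/2$. From now on all constants depend only on $p$.

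Let $m_k$ be the least power of $2$ such that $a_m(\psi)\le\eta\delta^k$ for all powers of two $m\ge m_k$. Then $m_k\le1+2\sum\{2^l:\ a_{2^l}(\psi)>\eta\delta^k\}$, and Lemma \ref{am} yields
$$
\sum_{k\ge0}m_k\delta^{kr}\lesssim1 .
$$
Put $n_0=0$ and $n_{k+1}=n_k+2K(m_k+n_k)$. Since
$$
n_{k+1}\delta^{(k+1)r}\le\tfrac12n_k\delta^{kr}+\tfrac12m_k\delta^{kr},
$$
we have $\sum_kn_{k+1}\delta^{kr}\lesssim1$.

We construct $\rho^{(k)}\in\cR_{n_k}$ with $\|\psi-\rho^{(k)}\|_*\le\delta^k$, starting from $\rho^{(0)}=0$. To pass from $k$ to $k+1$, apply Lemma \ref{step} to $\delta^{-k}\psi$ and $\delta^{-k}\rho^{(k)}$, with $m$ the least power of $2$ that is at least $m_k+n_k$, and put $\rho^{(k+1)}=\rho^{(k)}+\delta^k\rho'$. It follows that
$$
\sum_nE_n(\psi)^r\le\sum_kn_{k+1}\delta^{kr}\lesssim1 .
$$
The $k$th step adds at most $n_{k+1}$ masses of size $O(\delta^k)$. So the sequence of all masses has $\ell^r$ norm $O(1)$. If $p\le1/2$, then $r\le1$, the resulting series converges absolutely, and we obtain \eqref{mom}.
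\end{proof}

\section{\bf Cauchy Integrals and Toeplitz--Schur Multipliers}

We first show that Theorem \ref{main} is sharp and answer the first question.

\begin{thm}\label{cauchy}
{\rm(i)} All functions in $\Hp$ are Cauchy integrals of complex measures on $\T$ if and only if $p\le1/2$.

{\rm(ii)} If $0<q<p_\#$, then $\{E_n(\psi)\}\notin\ell^q$ for some $\psi\in\Hp$. If in addition $q\le1$, then some $\psi\in\Hp$ has no representation \eqref{mom} with $\{c_\nu\}\in\ell^q$.
\end{thm}

\begin{proof}
Each fraction $(1-\lambda z)^{-1}$, $|\lambda|\le1$, is the Cauchy integral of a probability measure, namely a Poisson kernel or a point mass. So the ``if'' part of (i) follows from Theorem \ref{main}.

For even $N$ put
$$
\psi_N(z)=\sum_{n=1}^N\frac{(-1)^n}{1-\lambda_nz},\qquad\lambda_n=1-100^{-n}.
$$
Let $X_{j1}=\lambda_1^j$ and $X_{jm}=\lambda_m^j-\lambda_{m-1}^j$ for $1<m\le N$. Then $\Gamma_{\psi_N}=XAX^{\rm t}$, where $A=\{\alpha_{\max(m,m')}\}$ and $\alpha_m=\sum_{n=m}^N(-1)^n\in\{0,1\}$. By Lemma \ref{gen} and \eqref{tri},
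\begin{equation}\label{ex}
\|\Gamma_{\psi_N}\|_{\Mp}\lesssim N^{1/p_\#}.
\end{equation}
Put $x_l=1-10^{-2l-1}$ and $F_l(\psi)=(1-x_l)\psi(x_l)$. For $0\le l\le N$ the number
$$
F_l(\psi_N)=\sum_{n=1}^N\frac{(-1)^n}{1+10^{2(l-n)+1}x_l}
$$
is within $1/4$ of $\sum_{l<n\le N}(-1)^n$, which is alternately $0$ and $1$. Hence $V_q(\psi)=\sum_{l\ge1}|F_l(\psi)-F_{l-1}(\psi)|^q$ satisfies $V_q(\psi_N)\ge2^{-q}N$. By \eqref{ex} and the closed graph theorem, for each $q<p_\#$ there is $\psi\in\Hp$ with $V_q(\psi)=\infty$.

For $\psi=(1-\lambda z)^{-1}$ we have
$$
|F_l(\psi)-F_{l-1}(\psi)|=\frac{(x_l-x_{l-1})|1-\lambda|}{|1-\lambda x_l||1-\lambda x_{l-1}|}\lesssim\frac{100^l|1-\lambda|}{(1+100^l|1-\lambda|)^2},
$$
so $V_q(\psi)\lesssim1$ uniformly in $|\lambda|\le1$. Thus $V_1$ is finite on Cauchy integrals, and for $q\le1$ the quantity $V_q$ is finite on sums of fractions with masses in $\ell^q$. Since $p_\#>1$ for $p>1/2$, this proves (i) and the second part of (ii).

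Finally, let $\rho\in\cR_n$ and $\|\psi_N-\rho\|_*<1/4$. The real rational function $\operatorname{Re}\,(1-x)\rho(x)-1/2$ has degree at most $2n$ and at least $N$ sign changes on $(0,1)$. So $E_n(\psi_N)\ge1/4$ for $n<N/2$. The first part of (ii) follows from \eqref{ex} and the closed graph theorem for the quasi-Banach space $\{\psi:\{E_n(\psi)\}\in\ell^q\}$.
\end{proof}

The masses on the circle satisfy a stronger condition, and this holds for all $p<1$.

\begin{thm}\label{bdry}
Let $\psi\in\Hp$. Then there are numbers $c(\lambda)$, $|\lambda|=1$, such that
$$
\sum_{|\lambda|=1}|c(\lambda)|^p\le\|\Gamma_\psi\|_{\Mp}^p\qquad\text{and}\qquad\lim_{j\to\infty}\Big(\hat\psi(j)-\sum_{|\lambda|=1}c(\lambda)\lambda^j\Big)=0 .
$$
\end{thm}

For Cauchy integrals the inequality is Theorem 6.7 of [AP1].

\begin{proof}
By Theorem \ref{main}, $\psi$ is a limit of sums of fractions in the norm $\|\cdot\|_*$. Therefore $c(\lambda)=\lim_{s\to1}(1-s)\psi(s\bar\lambda)$ exists. Let $\lambda,\mu$ range over a finite subset of $\T$ and consider the matrix with entries
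$$
(1-s)^2\sum_{j,k}\hat\psi(j+k)(s\bar\lambda)^j(s\bar\mu)^k .
$$
The double sum is a divided difference of $z\psi$. As $s\to1$, the entries with $\lambda\ne\mu$ tend to $0$. The diagonal entries are $O(\|\psi\|_*)$ and tend to $c(\lambda)$, because they do so for fractions. This matrix equals $U^{\rm t}D_x\Gamma_\psi D_xU$, where $x_j=(1-s)^{1/2}s^{j/2}$ and $U$ has columns $\{x_j\bar\lambda^j\}_{j\ge0}$. Since $U^*U\to I$, the inequality follows.

Subtracting $\sum c(\lambda)/(1-\lambda z)\in\Hp$, we may now assume that all $c(\lambda)$ vanish. If $\rho\in\cR_n$ and $\|\psi-\rho\|_*\le\e$, then the total mass of $\rho$ at each point of the circle has modulus at most $\e$. Hence $(1-|z|)\psi(z)\to0$ as $|z|\to1$, and so $\|\Delta_n\psi\|_\infty=o(2^n)$. By \eqref{old},
$$
\|\Delta_n\psi\|_1\le\|\Delta_n\psi\|_p^p\,\|\Delta_n\psi\|_\infty^{1-p}\to0 .
$$
Thus $\hat\psi(j)\to0$.
\end{proof}

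{\bf Remark.} This contains the description \eqref{toep}. Let $T=\{t_{j-k}\}\in\Mp$. Every finite submatrix of $\{t_{j+k}\}$ is, after reordering, a submatrix of $T$. So Theorem \ref{bdry} gives masses with $\sum|c(\lambda)|^p\le\|T\|^p_{\Mp}$ such that $t'_j=t_j-\sum c(\lambda)\lambda^j\to0$ as $j\to+\infty$. Fix $l\in\mathbb Z$ and $n$. Along a subsequence of integers $P\to\infty$ the matrices $\{t'_{l+(a-b)P}\}_{1\le a,b\le n}$ converge to a triangular matrix with $t'_l$ on the diagonal. By Weyl's inequality, $n^{1/p_\#}|t'_l|\le\|\{t'_{j-k}\}\|_{\Mp}$ for all $n$, and so $t_l'=0$.

The condition $\{c_\nu\}\in\ell^p$ in \eqref{mom} clearly implies that $\psi\in\Hp$, and by Theorem \ref{bdry} no larger exponent does. Thus for $p\le1/2$ the optimal sufficient and necessary exponents for the masses are $p$ and $p_\#$.

\section{\bf Besov Classes of Hankel--Schur Multipliers}

The next theorem answers the second question. For $a>p$ it contains the sufficient conditions of [AP1, Theorems 4.8, 4.14 and 4.17] in the range $p<1$.

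\begin{thm}\label{besov}
Let $0<a,q\le\infty$, $s\in\mathbb R$, and $s_0=1/\min\{a,p\}-1$. Then $(B^s_{a\,q})_+\subset\Hp$ if and only if either $s>s_0$, or $s=s_0$ and
$$
q\le\begin{cases}p_\flat,&a\le p,\\ p_\#,&a>p.\end{cases}
$$
In particular, $\big(B^{1/p_\#}_{p\,p_\#}\big)_+\not\subset\Hp$.
\end{thm}

\begin{proof}
By the elementary embeddings of Besov classes it suffices to treat $s=s_0$.

Let $a\le p$. Sufficiency follows from \eqref{old} and the embedding $B^{1/a-1}_{a\,q}\subset B^{1/p-1}_{p\,q}$. To prove necessity, take a $C^\infty$ function $w$ supported in $(1/2,4)$ and equal to $1$ on $[1,2]$. Put $L_n=8^nN$ and
$$
\psi(z)=\sum_{n=1}^N\sum_jw(j/L_n)e^{2\pi ijn/N}z^j .
$$
By \eqref{ker}, its norm in $B^{1/a-1}_{a\,q}$ is $O(N^{1/q})$. The rows $L_1,\dots,L_N$ and the columns $0,\dots,N-1$ of $\Gamma_\psi$ form the matrix $\{e^{2\pi ink/N}\}$, all of whose singular values equal $N^{1/2}$. By \eqref{rk1}, $\|\Gamma_\psi\|_{\Mp}\ge N^{1/p_\flat}$. The closed graph theorem now gives $q\le p_\flat$.

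Let $a>p$. Necessity follows from \eqref{lac}. For sufficiency we may assume that $a\le1$ and $q=p_\#$. Put $I_0=\{0\}$ and $I_n=[2^{n-1},2^n)$ for $n\ge1$. For $m\le n$ let $A_{nm}$ be the restriction of $\Gamma_\psi$ to $I_n\times I_m$. Its entries are $\hat h_n(j+k)$, where $h_n=(S_{n+1}-S_{n-2})\psi$.

Let $\mathcal D_m$ be the partition of $\T$ into $2^m$ dyadic arcs, and fix a point $t_J$ in each arc $J$. Then
$$
\hat h_n(j+k)=\sum_{J\in\mathcal D_m}\sum_{l\ge0}\frac{(-ik)^le^{-ikt_J}}{l!}\int_J(t-t_J)^lh_n(t)e^{-ijt}\frac{dt}{2\pi}.
$$
Each term is a matrix of rank at most one with entries bounded by $\frac{(2\pi)^l}{l!}\int_J|h_n|$. By H\"older's inequality, and since $a\le1$,
$$
\|A_{nm}\|_{\Mp}^p\lesssim\sum_{J\in\mathcal D_m}\Big(\int_J|h_n|\Big)^p\lesssim2^{m(1-p/a)}\Big(\sum_{J\in\mathcal D_n}2^{-na}\sup_J|h_n|^a\Big)^{p/a}.
$$
Since $\deg h_n<2^{n+2}$, the Plancherel--P\'olya inequality (see [Pee]) gives $\sum_{J\in\mathcal D_n}\sup_J|h_n|^a\lesssim2^n\|h_n\|_a^a$. Thus
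$$
\|A_{nm}\|_{\Mp}\lesssim2^{-(n-m)(1/p-1/a)}\,2^{n/p_\#}\|h_n\|_a .
$$
For fixed $n-m$ we apply \eqref{block}, and then we sum the $p$th powers of the resulting estimates. The blocks with $m>n$ are handled by symmetry.
\end{proof}

\section{\bf Arbitrary Schur Multipliers inside $\Hp$}

By \eqref{toep}, the Toeplitz--Schur multipliers form an $\ell^p$ space. The next theorem shows that estimating Hankel multiplier norms is as hard as estimating the multiplier norms of arbitrary matrices.

\begin{thm}\label{univ}
There is a constant $C=C(p)$ with the following property. For every $d$ there is a linear map $A\mapsto\psi_A$ from $d\times d$ matrices to rational functions with poles outside the closed disk such that
$$
C^{-1}\|A\|_{\Mp}\le\|\Gamma_{\psi_A}\|_{\Mp}\le C\|A\|_{\Mp}.
$$
\end{thm}

\begin{proof}
The difficulty is that a Hankel matrix containing $A$ also contains translates of the rows of $A$, and these can increase the norm. We use $K$ groups of copies of $A$. They are arranged so that a row which is translated in one group is damped in all the preceding groups.

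We choose parameters $K$, $B$, $P$ in this order and independently of $A$. All estimates are made for $\|A\|_{\Mp}=1$.

{\it Step 1. The construction on a torus.} Let
$$
b_u(t)=\Big|\frac1d\sum_{l=0}^{d-1}e^{il(t-2\pi u/d)}\Big|^2,\qquad\tilde A(s,t)=\sum_{u,u'=1}^dA_{uu'}b_u(s)b_{u'}(t).
$$
Then $\sum_ub_u=1$ and $\tilde A(2\pi u/d,2\pi u'/d)=A_{uu'}$. By Lemma \ref{gen}, $|\tilde A|\le\|\tilde A\|_{\Mp}=1$.

Consider the matrix $\tilde A(s,g+h)$ with rows $(s,g)$ and columns $h$. Its rows are trigonometric polynomials in $h$ of degree less than $d$, so its multiplier norm is at most $C_d=(2d)^{1/p_\flat}$. Applying Lemma \ref{gen}(ii) to $\tilde A(s,g+h)-\tilde A(s,h)$, we find $\e=\e(p,d)>0$ such that the restriction to the rows with $|g|\le\e$ has norm at most $2$. Let $\ell$ be a power of $(1+\cos t)/2$ such that $\ell(t)\le1/2$ for $|t|>\e$. Fix $K$ so large that $C_d(2/K)^{1/2}\le1$.

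Let $B$ be a large even integer and $N=B^K$. For $1\le k\le K+1$ split $\{1,\dots,N\}$ into intervals of length $N_k=B^{K+1-k}$, and let $I_k(n)$ be the one that contains $n$. Thus $I_{K+1}(n)=\{n\}$. Let $\Omega$ be the torus with two coordinates $t_I$, $t'_I$ for each of these intervals $I$. Let $\Omega_m$ be the subtorus on which the coordinates with $\min I>m$ vanish. For $n\le N$ and $k\le K$ put
$$
\Pi_{nk}(t)=\prod_{k<l\le K}\ell(t_{I_l(n)}),
$$
$$
F_{nk}(t)=N_k^{-1/2}\exp\big(int'_{I_k(n)}\big)\,\tilde A\big(t_{\{n\}},t_{I_k(n)}\big)\,\Pi_{nk}(t).
$$
We have $|F_{nk}|\le N_k^{-1/2}\le B^{-1/2}$. Each $F_{nk}$ is a linear combination of at most $C_1$ characters, where $C_1$ does not depend on $B$. So the matrix $F_{nk}(g+h)$ has rank at most $C_1$.

Define a matrix $\cK$ with rows $(n,g)$, $g\in\Omega$, and columns $(m,h)$, $h\in\Omega_m$, by
$$
\cK((n,g),(m,h))=\mathbf 1_{m<n}\sum_{k=1}^KF_{nk}(g+h).
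$$
For each $(n,k)$ we split the range $m<n$ into three parts: the $m$ that precede $I_k(n)$, the set
$$
J_{nk}=\{m\in I_k(n):\ m<\min I_{k+1}(n)\},
$$
and the remaining $m$, which lie in $I_{k+1}(n)$. Accordingly, $\cK=\cK_-+\cK_0+\cK_+$.

{\it Step 2. Upper estimates.} In $\cK_-$ we have $F_{nk}(g+h)=F_{nk}(g)$. So by \eqref{tri} and Lemma \ref{gen},
\begin{equation}\label{minus}
\|\cK_-\|_{\Mp}^p\lesssim KB^{-p/2}N^{1-p}.
\end{equation}
Let $x$, $y$ be as in \eqref{rk1}. Denote by $X_n$ the sum of $x^2$ over the rows $(n,g)$, and by $Y(I)$ the sum of $y^2$ over the columns $(m,h)$ with $m\in I$. Then $\sum_nX_n=1$ and $\sum_nY(I_k(n))=N_k$. By Lemma \ref{gen}(ii) and H\"older's inequality,
\begin{equation}\label{plus}
\|D_x\cK_+D_y\|_{\bS_p}^p\le C_1\sum_{n,k}\Big(\frac{X_nY(I_{k+1}(n))}{N_k}\Big)^{p/2}\le C_1KB^{-p/2}N^{1-p}.
\end{equation}

Let $X_{nk}$ be the sum of $x^2\,\Pi_{nk}(g)^2$ over the rows $(n,g)$ with $|g_{I_k(n)}|>\e$. For a fixed row, list in decreasing order the $k$ for which this inequality holds. The corresponding numbers $\Pi_{nk}(g)^2$ are at most $1,1/4,1/16,\dots$ Hence $\sum_{n,k}X_{nk}\le2$. Treating the rows with $|g_{I_k(n)}|\le\e$ separately from the others and using H\"older's inequality, we get
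\begin{align}
\|D_x\cK_0D_y\|_{\bS_p}^p&\le\sum_{n,k}\Big(\frac{Y(I_k(n))}{N_k}\Big)^{p/2}\big(2^pX_n^{p/2}+C_d^pX_{nk}^{p/2}\big)\notag\\
&\le KN^{1-p}\big(2^p+C_d^p(2/K)^{p/2}\big)\le3KN^{1-p}.\label{up}
\end{align}

{\it Step 3. A lower estimate.} Now let $x,y\in\mathbb R^d$ attain the supremum in \eqref{rk1} for $A$. We define probability measures on the rows and columns of $\cK_0$ by making the following choices independently.

For a row, $n$ is uniformly distributed, $g_{\{n\}}=2\pi u/d$ with probability $x_u^2$, all other $g_I$ are zero, and all $g'_I$ are uniformly distributed on the subgroup of order $N+1$. For a column, $m$ is uniformly distributed. For each $I$ with $\min I\le m$ we let $h_I=2\pi u/d$ with probability $y_u^2$, and we let $h'_I$ be uniformly distributed on the same subgroup.

The integral operator with kernel $\cK_0$ is a sum of $NK$ operators indexed by $(n,k)$. Their ranges are pairwise orthogonal. Indeed, different $n$ correspond to different rows, and different $k$ correspond to nontrivial characters of different variables $g'_I$. The ranges of the adjoints are pairwise orthogonal too, since for fixed $m$ the characters $\exp(inh'_{I_k(n)})$ with $m\in J_{nk}$ are distinct.

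On the chosen rows $\Pi_{nk}=1$. So the $\bS_p$ norm of the summand $(n,k)$ equals $N_k^{-1/2}N^{-1/2}(|J_{nk}|/N)^{1/2}$. Since $|J_{nk}|\ge N_k/2$ for half of all $n$,
\begin{equation}\label{low}
\|\cK_0\|_{\Mp}^p\ge\tfrac14KN^{1-p}.
\end{equation}
This estimate holds for a finite submatrix whose index sets do not depend on $A$.

{\it Step 4. Passage to the integers.} Let $Q=2K+4$ and let $P$ be a large integer. For each $n$, the torus $\Omega$ has at most $Q-2$ coordinates with $\min I=n$. Assign to them distinct frequencies $P^{-Q(n-1)-i}$, $1\le i\le Q-2$. Let $t(j)\in\Omega$ be the point each of whose coordinates is $j$ times its frequency. Put $L_n=P^{Qn-1}$, $w(x)=4(e^{-x}-e^{-2x})$, and
$$
\hat\psi(j)=\sum_{n=1}^Nw(j/L_n)\sum_{k=1}^KF_{nk}(t(j)).
$$
The function $\psi$ is rational, its poles lie outside the closed disk, and it depends linearly on $A$. Note that $0\le w\le1=w(\log2)$ on $[0,\infty)$.

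Split $\mathbb Z_+$ into the intervals $Z_n=[P^{Q(n-1)},P^{Qn})$, $1\le n\le N$, extending the first to $0$ and the last to $\infty$. For $j'\in Z_m$ let $h(j')$ be the projection of $t(j')$ onto $\Omega_m$. Then $t(j')-h(j')=O(1/P)$. As $P\to\infty$, we have uniformly in $A$, $j\in Z_n$ and $j'\in Z_m$
$$
\hat\psi(j+j')=o(1)+\begin{cases}
w(j/L_n)\,\cK\big((n,t(j)),(m,h(j'))\big),&m<n,\\[1mm]
w((j+j')/L_n)\sum_kF_{nk}(t(j)+t(j')),&m=n .
\end{cases}
$$
The case $m>n$ is symmetric. The ranks of all these matrices are bounded independently of $P$. By Lemma \ref{gen}(ii), the error tends to zero in $\Mp$.

The main terms with $m=n$ have rank at most $2KC_1$ and entries bounded by $KB^{-1/2}$. By \eqref{block}, they form a matrix whose norm is at most $C_2B^{-1/2}N^{1/p_\#}$, where $C_2$ does not depend on $B$. If we take $B$ large and then $P$ large, \eqref{minus}--\eqref{up} give $\|\Gamma_\psi\|_{\Mp}^p\le7KN^{1-p}$.

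For the lower estimate, prescribe the coordinates with $\min I\le n$ arbitrarily. Every interval of length $20P^{Qn-2}$ contains an integer $j$ for which $t(j)$ has these coordinates up to $O(1/P)$. Indeed, the frequencies are distinct negative powers of $P$, so we can adjust the coordinates one at a time, from the lowest frequency to the highest, and then round $j$.

In this way we realize each row $(n,g)$ of Step 3 by some $j\in Z_n$ with $j/L_n\to\log2$; the other coordinates of $g$ do not enter $\cK$. We realize each column $(m,h)$ by some $j'\in Z_m$ with $j'/L_m\to0$. The entries of $\Gamma_\psi$ with $m<n$ then tend to those of $\cK$. The entries with $m>n$ tend to $0$, because $w(0)=0$. By \eqref{low}, \eqref{minus}, \eqref{plus} and the estimate for $m=n$, we obtain $\|\Gamma_\psi\|_{\Mp}^p\ge KN^{1-p}/5$ for large $B$ and $P$.

It remains to put $\psi_A=(KN^{1-p})^{-1/p}\psi$.
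\end{proof}

A quasi-normed lattice $X$ of measurable functions is {\it $q$-convex} if
$$
\Big\|\Big(\sum_i|f_i|^q\Big)^{1/q}\Big\|_X\le C\Big(\sum_i\|f_i\|_X^q\Big)^{1/q}
$$
for all finite families. Any finite iteration of weighted $L^a$ quasi-norms, $0<a\le\infty$, is $q$-convex for small $q$. So the following corollary applies to Besov, Triebel--Lizorkin, Carleson measure and variation conditions, and to their intersections.

\begin{cor}\label{nogo}
Let $X$ be $q$-convex for some $q>0$. Then there is no linear map $T:\Hp\to X$ for which $\|T\psi\|_X$ is equivalent to $\|\Gamma_\psi\|_{\Mp}$.
\end{cor}

\begin{proof}
Otherwise Theorem \ref{univ} and Lemma \ref{sp} would embed the $d\times d$ matrices with the $\bS_p$ norm in $X$, uniformly in $d$. This is known to be impossible (cf.\ Kalton [K]); we include the argument. Let $f_{ij}$ be the images of the matrix units, and let $\e_i$ be independent random signs. All moments of a polynomial of degree two in the $\e_i$ are equivalent [Bo]. So pointwise
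$$
\Big|\sum_if_{ii}\Big|\le\mathbb E\Big|\sum_{i,j}\e_i\e_jf_{ij}\Big|\le C(q)\Big(\mathbb E\Big|\sum_{i,j}\e_i\e_jf_{ij}\Big|^q\Big)^{1/q}.
$$
The identity matrix has norm $d^{1/p}$, while each matrix $\{\e_i\e_j\}$ has norm $d$. By $q$-convexity, $d^{1/p}\le Cd$ for all $d$, which is false.
\end{proof}

{\bf Remark.} We have not given a necessary and sufficient condition for membership in $\Hp$. Corollary \ref{nogo} rules out conditions that measure linear functionals of $\psi$ in a $q$-convex lattice. It does not exclude descriptions that involve Schatten norms or an infimum over decompositions.

\end{document}
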